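\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\chz}{c_{HZ}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The Hofer--Zehnder Capacity and Cyclic Covers of $T^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the Hofer--Zehnder capacity of two classes of open subsets of the standard symplectic four-torus, independently of their shape. The complement of any non-separating closed hypersurface has capacity at most 2. The complement of any two disjoint, homologically independent Lagrangian tori has capacity at most 4. A bound of the first kind holds for a linear symplectic form exactly when the form is rational up to scale, and it extends to products of a circle with a fibered 3-manifold. We do not decide whether the closed torus has finite capacity.
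\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How far can a Hamiltonian on a symplectic manifold $(M,\omega)$ oscillate before its flow has a short periodic orbit? Call a smooth function $H$ {\it slow} if its Hamiltonian flow has no nonconstant periodic orbit of period at most 1, contractible or not, and write $\osc H=\max H-\min H$. The Hofer--Zehnder capacity (\cite{HZ}) of an open set $U\subset M$ is
\begin{equation}
\chz(U)=\sup\{\osc H\;\vert\; H\in C_c^\infty(U),\ H\ge 0,\ H\mbox{ is slow}\}.
\end{equation}
For a closed manifold, upper bounds come from pseudoholomorphic curves through two given points (\cite{HV}, \cite{LT}, \cite{Lu}). In dimension 4 this shows that the capacity is finite when $b^+=1$ (\cite{U}).

When $b^+>1$ it can be infinite. Zehnder (\cite{Z}) observed that if a linear form on $T^4$ is irrational on a linear 3-torus, then a function of the transverse coordinate has no nonconstant periodic orbits at all. Usher (\cite{U}) found such hypersurfaces in many symplectic sums. These examples depend on the irrationality of the symplectic class, and as far as we know the following question is open.

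\begin{question}\label{q}
Let $\omega_0=dx_1\wedge dy_1+dx_2\wedge dy_2$ on $T^4=\R^4/\Z^4$. Is $\chz(T^4,\omega_0)$ finite?
\end{question}

The analogous question for the disk cotangent bundle of a hyperbolic surface is posed by Bimmermann in \cite{OP}. In both cases the difficulty is that no nonzero curve count with point constraints is available.

Our results fall short of answering Question \ref{q}. They give a uniform bound for two classes of Hamiltonians. The first class consists of those which, like Zehnder's, are supported away from a non-separating hypersurface. We allow this hypersurface to be arbitrary.

\begin{theorem}\label{A}
Let $\omega$ be a linear symplectic form on $T^4$ with integral class and volume $V=\frac12\int\omega^2$. If $U\subset T^4$ is open and $H^1(T^4;\R)\to H^1(U;\R)$ is not injective, then
\[
\chz(U)\le V+1.
\]
If no nonzero multiple of the linear form $\omega$ is integral, then some open set of this kind has infinite capacity.
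\end{theorem}

For $\omega_0$ the bound is 2. The best constant is at least $\sqrt2$, because every ball of volume less than 1 embeds in $(T^4,\omega_0)$ (\cite{LMS}).

A compact subset of such a set $U$ lifts to a cyclic cover and from there embeds in $T^2\times S^2$, so \cite{Lu} already gives it a finite bound. That bound grows with the length of the lift. The content of Theorem \ref{A} is that this dependence can be removed. It is not a consequence of the bound on the volume of $U$: by \cite{ABHS}, there are star-shaped domains in $\R^4$ of arbitrarily small volume and arbitrarily large capacity.

The second result applies to sets which carry all of $\pi_1(T^4)$.

\begin{theorem}\label{B}
Let $\omega$ be a linear symplectic form on $T^4$ with integral class and volume $V$. Let $L_1,L_2$ be disjoint embedded Lagrangian tori whose classes in $H_2(T^4;\Q)$ are linearly independent. Then every slow $H:T^4\to\R$ satisfies
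\[
\osc H\le 4V+\osc (H\vert_{L_1})+\osc (H\vert_{L_2}).
\]
In particular, $\chz(T^4\setminus(L_1\cup L_2))\le 4V$.
\end{theorem}

Both proofs transplant the Hamiltonian to a manifold with $b^+=1$. In Section \ref{curves} we show that on such a manifold one curve bounds the {\it sum} of the oscillations of several slow Hamiltonians with disjoint supports. This is modeled on the disjoint union property of Hutchings' capacities (\cite{Hu1}, \cite{Hu2}); see \cite{Be} for those capacities on closed manifolds.

In Section \ref{cover} we place $N$ lifts of one Hamiltonian in a long piece of a cyclic cover and close that piece up to a ruled surface. A curve through $N$ points then has area of order $N$, and the contribution of the two ends disappears after dividing by $N$. The pattern is that of P\'olya's argument for tiling domains (\cite{P}). Section \ref{torus} contains the applications to $T^4$, including a restriction on the level sets of an arbitrary slow Hamiltonian. For Theorem \ref{B}, Luttinger surgery takes the place of the cover.

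The Appendix proves the estimate relating area to periods. It uses a degeneration of the almost complex structure along a whole interval of energy levels, an idea which appears in the work of Fish and Hofer (\cite{FH}).

\section{\label{curves}Slow Hamiltonians and pseudoholomorphic curves}

In this section $(M,\omega)$ is a closed connected symplectic 4-manifold with canonical class $K$. We identify $H_2(M)$ with $H^2(M)$. We will use the following observation repeatedly: if $H$ is slow and $0\le f'\le 1$, then $f\circ H$ is slow.

\begin{definition}
Let $J$ be an $\omega$-compatible almost complex structure. A $J$-curve is a $J$-holomorphic map $u:S\to M$ from a closed, possibly disconnected Riemann surface, which is nonconstant on each component. It is called connected if $u(S)$ is connected. Its area is $\int_Su^*\omega$.
\end{definition}

The next lemma is proved in the Appendix. It makes no assumption on the genus of the curves or on the geometry of the level sets.

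\begin{lemma}\label{period}
Let $H_1,\dots,H_N$ be slow functions on $M$ such that the open sets $\{dH_i\ne0\}$ are pairwise disjoint. Suppose that for every compatible $J$ there is a connected $J$-curve of area at most $E$ which contains a maximum point and a minimum point of each $H_i$. Then
\[
\sum_{i=1}^N\osc H_i\le E.
\]
\end{lemma}

\subsection{Manifolds with $b^+=1$}
Assume that $M$ is minimal and $b^+=1$. Then $b_1$ is even. Let $\gamma_1,\dots,\gamma_{b_1}$ be a basis of $H_1(M;\Z)$ modulo torsion. For a class $A$ with $A^2-K\cdot A\ge b_1$, let $Gr(A)$ be Taubes' count of curves in the class $A$ which meet loops representing the $\gamma_i$ and pass through
\[
k(A)=\tfrac12(A^2-K\cdot A-b_1)
\]
points (\cite{T}). We use two known facts.
\begin{enumerate}
\item For generic $J$ and generic constraints, each curve that is counted is a disjoint union of embedded curves of nonnegative square. Only tori of square zero may occur with multiplicity (\cite{T}).
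\item $Gr(A)\pm Gr(K-A)=\pm1$. This follows from the equivalence of the Seiberg--Witten and Gromov invariants (\cite{T}, \cite{LL2}) and the wall crossing formula (\cite{LL1}), in the form given in Section 3 of \cite{LL3}.
\end{enumerate}

\begin{theorem}\label{sum}
Let $M$ be minimal with $b^+=1$. Let $A\in H_2(M;\Z)$ satisfy $A^2>0$ and $k(A)\ge 0$, and assume one of the following:
\begin{enumerate}
\item[(a)] $\omega(K-A)<0$, or
\item[(b)] $(K-A)\cdot F<0$ for some embedded symplectic sphere $F$ of square zero.
\end{enumerate}
Let $H_1,\dots,H_N$ be slow functions such that the sets $\{dH_i\neq0\}$ are pairwise disjoint. If some set of at most $k(A)$ points contains a maximum point and a minimum point of each $H_i$, then
\[
\sum_{i=1}^N\osc H_i\le\omega(A).
\]
\end{theorem}

\begin{proof}
In case (a), no $J$-curve represents $K-A$. In case (b), positivity of intersections gives the same conclusion for any $J$ making $F$ holomorphic. In both cases $K-A\ne0$. Hence $Gr(K-A)=0$ and $Gr(A)\ne0$.

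Consider a curve counted by $Gr(A)$. Its components have positive area and nonnegative square, and they are pairwise orthogonal. If there were more than one, the light cone lemma would force them all to have square zero, so that $A^2=0$. A single multiply covered torus is excluded in the same way. Thus the curve is connected and embedded, and its genus is determined by $A$.

By Gromov compactness, for every compatible $J$ and any $k(A)$ points there is a connected $J$-curve of area $\omega(A)$ through these points. Now apply Lemma \ref{period}.
\end{proof}

\section{\label{cover}The covering estimate}

Let $(\Sigma,\sigma)$ be a closed connected surface of genus $g\ge1$ and area $a$. Put $S^1=\R/\Z$, and equip
\[
\widetilde M=\Sigma\times\R\times S^1
\]
with the form $\sigma+dt\wedge d\theta$. Let $\Psi$ be a symplectomorphism of $\widetilde M$ with $t\circ\Psi=t+b$ for some $b>0$. The quotient $M=\widetilde M/\langle\Psi\rangle$ is a closed symplectic manifold of volume $ab$. Denote by $\alpha\in H^1(M;\Z)$ the class of $dt/b$.

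\begin{example}
Let $\Psi(z,t,\theta)=(\varphi(z),t+b,\theta)$ with $\varphi$ area preserving. Then $M$ is the product of $S^1$ with the mapping torus of $\varphi$. For $\varphi=id$ we get $\Sigma\times T^2$, which has $b^+=2g+1$.
\end{example}

\begin{theorem}\label{cov}
Let $U\subset M$ be an open set on which $\alpha$ vanishes. Then for every integer $d\ge g$,
\begin{equation}\label{bound}
\chz(U)\le db+\frac{a}{d-g+1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $H\ge0$ be slow with compact support in $U$. The covering $\widetilde M\to M$ is trivial over $U$. Choose one sheet over $U$, and let $\widetilde H$ be the lift of $H$ to this sheet, extended by zero. Its support is compact, so it lies in $\{|t|<L\}$ for some $L$. The functions
\[
H_i=\widetilde H\circ\Psi^{-i},\qquad i=1,\dots,N,
\]
are slow and have pairwise disjoint supports in $\{-L<t<L+Nb\}$.

The cylinder $(-L,L+Nb)\times S^1$ is symplectomorphic to the complement of two points in a sphere of area $Nb+2L$. We may therefore regard the $H_i$ as slow functions on the product
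\[
M_N=\Sigma\times S^2,
\]
which is minimal with $b^+=1$ and $b_1=2g$. Let $B=[\Sigma\times pt]$ and $F=[pt\times S^2]$. Then
\[
K=-2B+(2g-2)F,\qquad \omega(B)=a,\qquad\omega(F)=Nb+2L.
\]
Take
\[
A=mB+dF,\qquad m=\left\lceil\frac{N+1}{d-g+1}\right\rceil.
\]
We have $A^2=2md>0$ and $(K-A)\cdot F=-2-m<0$. Moreover
\[
k(A)=m(d-g+1)+d-g\ge N+1.
\]
Choose a maximum point of each $H_i$, and one more point outside all the supports. The last point is a minimum point of every $H_i$. Theorem \ref{sum} gives
\[
N\max H\le ma+d(Nb+2L).
\]
The number $L$ depends on $H$ but not on $N$. Dividing by $N$ and letting $N\to\infty$ proves (\ref{bound}).
\end{proof}

\begin{remark}\label{lower}
The set $U=\Sigma\times(0,b)\times S^1$ contains the product of $\Sigma$ with a disk of any area less than $b$, so $\chz(U)\ge b$. For $g=1$, the supremum of $\chz(U)$ over the sets in Theorem \ref{cov} therefore lies between $b$ and $b+a$.
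\end{remark}

\begin{cor}
For every $M$ as above and every $\epsilon>0$, there is a smooth star-shaped domain in $\R^4$ of volume less than $\epsilon$ which does not embed symplectically in $M$.
\end{cor}

\begin{proof}
By \cite{ABHS}, there is a star-shaped domain of volume less than $\epsilon$ whose closed characteristics all have action greater than $gb+a$. Its capacity exceeds $gb+a$, as one sees by taking a suitable function of its defining homogeneous Hamiltonian. The class $\alpha$ would vanish on any embedded copy, contradicting (\ref{bound}) for $d=g$.
\end{proof}

\section{\label{torus}Slow Hamiltonians on $T^4$}

Let $\omega$ be a linear symplectic form on $T^4=\R^4/\Z^4$, of volume $V$.

\subsection{Sets on which a class vanishes}
Let $\alpha\in H^1(T^4;\Z)$ be primitive. Let $\Lambda\subset\Z^4$ be its kernel, and put $W=\Lambda\otimes\R$. The numbers $\omega(\lambda,\lambda')$ with $\lambda,\lambda'\in\Lambda$ generate a nonzero subgroup $P_\alpha\subset\R$. Up to sign and order, the three values of $\omega$ on pairs from a basis of $\Lambda$ are the coordinates of a vector spanning the line $\ker(\omega\vert_W)$. So $P_\alpha$ is discrete if and only if this line contains a nonzero lattice vector.

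\begin{theorem}\label{alpha}
If $P_\alpha=a\Z$ with $a>0$, then every open set $U$ on which $\alpha$ vanishes satisfies
\[
\chz(U)\le\min_{d\ge1}\left(\frac{dV}{a}+\frac ad\right).
\]
If $P_\alpha$ is not discrete, then some such $U$ has infinite capacity.
\end{theorem}

\begin{proof}
Suppose that $P_\alpha=a\Z$. Let $v\in\Lambda$ be a primitive vector in $\ker(\omega\vert_W)$, and write $\Lambda=\Lambda_0\oplus\Z v$. The plane $W_0=\Lambda_0\otimes\R$ is symplectic, and the torus $\Sigma=W_0/\Lambda_0$ has area $a$. The symplectic complement of $W_0$ has a basis $w,v$ with $\omega(w,v)=1$. Writing a point of this complement as $tw+\theta v$ identifies $\R^4/\Lambda$ with
\[
(\Sigma\times\R\times S^1,\ \sigma+dt\wedge d\theta).
\]
Choose $e$ with $\Z^4=\Lambda\oplus\Z e$ and $b=\omega(e,v)>0$. Translation by $e$ increases $t$ by $b$, and $V=ab$. Theorem \ref{cov} with $g=1$ gives the bound.

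The second statement is Zehnder's example. View $\alpha$ as a linear map $T^4\to S^1$, and let $U$ be the complement of a fiber. The flow of $f\circ\alpha$ is parallel to $\ker(\omega\vert_W)$. If $P_\alpha$ is not discrete, this flow has no nonconstant periodic orbit, for any $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The kernel of $H^1(T^4;\R)\to H^1(U;\R)$ is the annihilator of a subgroup of $\Z^4$. If it is nonzero, it contains a primitive integral class $\alpha$. When $[\omega]$ is integral, the numbers $a$ and $b$ in the last proof are positive integers. Hence
\[
\chz(U)\le a+b\le ab+1=V+1.
\]

Now assume that no nonzero multiple of $\omega$ is integral. We need an $\alpha$ for which $P_\alpha$ is not discrete. Two of the numbers $\omega_{ij}=\omega(e_i,e_j)$ are linearly independent over $\Q$. If two such numbers share an index, take $\Lambda$ to be spanned by the three basis vectors involved.

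Otherwise we may assume that the two numbers are $\omega_{12}$ and $\omega_{34}$. Each remaining $\omega_{ij}$ is then a rational multiple of both, and so is zero. Take $\Lambda=\langle e_1+e_3,e_2,e_4\rangle$, for which $P_\alpha$ contains $\omega_{12}$ and $\omega_{34}$.
\end{proof}

\subsection{Level sets}
Theorem \ref{A} also restricts slow Hamiltonians with arbitrary support.

\begin{theorem}\label{levels}
Let $[\omega]$ be integral and let $H:T^4\to\R$ be slow. If $c$ is a regular value with
\[
\min H+V+1<c<\max H-V-1,
\]
then $H^{-1}(c)$ has a component $Y$ such that the image of $\pi_1(Y)$ has finite index in $\pi_1(T^4)$.
\end{theorem}

\begin{proof}
We use real coefficients. Let $U_+$ be a component of $\{H>c\}$ containing a maximum point. Choose $f$ with $0\le f'\le1$ which vanishes on a neighborhood of $(-\infty,c]$ and has $f(\max H)>V+1$. The restriction of $f\circ H$ to $U_+$ shows that $\chz(U_+)>V+1$. By Theorem \ref{A}, $H^1(T^4)$ injects into $H^1(U_+)$. In the same way it injects into $H^1(U_-)$ for some component $U_-$ of $\{H<c\}$.

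Every component of $H^{-1}(c)$ separates $T^4$, since the dual class of a non-separating one would be nonzero and would vanish on $U_+$. The dual graph of $H^{-1}(c)$ is therefore a tree. Hence some component $Y$ divides $T^4$ into closed domains $X_+\supset U_+$ and $X_-\supset U_-$.

Suppose that $\beta\in H^1(T^4)$ vanishes on $Y$. Represent it by a closed form which is zero near $Y$, and write this form as $\beta_++\beta_-$ with $\beta_\pm$ closed and supported in $X_\pm$. The class of $\beta_\pm$ vanishes on $U_\mp$, so it is zero. Thus $\beta=0$, and $H^1(T^4)\to H^1(Y)$ is injective.
\end{proof}

\subsection{Two Lagrangian tori}
We recall Luttinger surgery (\cite{Lut}, \cite{ADK}). Given a Lagrangian torus $L$ and a primitive class $\gamma\in H_1(L;\Z)$, one removes a tubular neighborhood of $L$ and glues it back so that $\mu+\gamma$ bounds a disk. Here $\mu$ is the meridian, and $\gamma$ is pushed off $L$ using the Lagrangian framing. The neighborhood may be arbitrarily small, and the symplectic form on its complement extends over the new manifold. The Euler characteristic and the signature do not change.

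\begin{proof}[Proof of Theorem \ref{B}]
Let $\eta>0$. Choose $f$ with $0\le f'\le1$ such that $f'=0$ near the intervals $H(L_1)$ and $H(L_2)$, and $f'=1$ at distance more than $\eta$ from them. Then $G=f\circ H$ is slow, it is constant near each $L_i$, and
\begin{equation}\label{oscG}
\osc G\ge\osc H-\osc(H\vert_{L_1})-\osc(H\vert_{L_2})-4\eta.
\end{equation}

Since $[L_i]\ne0$, the map $H_1(L_i;\Q)\to H_1(T^4;\Q)$ is injective. So we can choose primitive classes $\gamma_i\in H_1(L_i;\Z)$ whose images are linearly independent. Perform Luttinger surgery on $(L_1,\gamma_1)$ and $(L_2,\gamma_2)$, inside neighborhoods on which $G$ is constant. Let $M$ be the result, and let $X\subset M$ be the complement of the two reglued pieces. Extending by constants turns $G$ into a slow function on $M$ with the same oscillation.

We compute with rational coefficients. The classes $[L_1]$ and $[L_2]$ are independent, so both meridians vanish in $H_1(X)$, and $H_1(X)\cong H_1(T^4)$. The group $H_2(M,X)\cong\Q^2$ is generated by the two new disks. Their boundaries are $\gamma_1$ and $\gamma_2$, so $H_2(M,X)\to H_1(X)$ is injective. This has two consequences:
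\begin{enumerate}
\item $b_1(M)=2$. Since $\chi(M)=\sigma(M)=0$, it follows that $b^+(M)=1$.
\item $H_2(X)\to H_2(M)$ is onto. The canonical class vanishes on $X$, so $K$ is torsion. In particular $M$ is minimal.
\end{enumerate}

The Poincar\'e dual of $2[\omega]$ in $H_2(T^4;\Z)$ has intersection number zero with $L_1$ and $L_2$, so it is represented by a surface in $X$. Let $A$ be the class of this surface in $M$. Then
\[
A^2=8V,\qquad\omega(A)=4V,\qquad k(A)=4V-1\ge2,\qquad\omega(K-A)<0.
\]
Theorem \ref{sum} with $N=1$ gives $\osc G\le4V$. Combine this with (\ref{oscG}) and let $\eta\to0$.
\end{proof}

\begin{example}
For $\omega_0$ one may take $L_1=\{x_1=0,\ x_2=0\}$ and $L_2=\{x_1=\frac12,\ y_2=0\}$. Their complement carries all of $\pi_1(T^4)$ and has capacity at most 4.
\end{example}

\begin{remark}
Suppose that the answer to Question \ref{q} is negative, and let $H_k$ be slow functions with $\osc H_k\to\infty$. By Theorem \ref{levels}, every regular level of $H_k$ at distance more than 2 from the extreme values has a component carrying a finite index subgroup of $\pi_1(T^4)$. By Theorem \ref{B}, for large $k$ the flow of $H_k$ cannot have two disjoint, homologically independent invariant Lagrangian tori. Our arguments do not exclude such functions. A hypersurface carrying a finite index subgroup has no compact lift to an infinite cover, so the proof of Theorem \ref{cov} does not apply to it.
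\end{remark}

\section{Appendix}

We prove Lemma \ref{period}. The idea is to choose $J$ so that a $J$-curve meets most energy levels in loops which nearly follow the flow. If there are no short periodic orbits, these loops must take time about 1 or more. The curve then spends at least about one unit of area for each unit of energy that it crosses.

\subsection{The almost complex structures}
Let $H$ be slow, and let $I\subset(\min H,\max H)$ be a compact interval of regular values. Define $X$ by $dH=\omega(\cdot,X)$. Near $H^{-1}(I)$ choose a vector field $Z$ with $dH(Z)=1$, and put
\[
\lambda=\omega(Z,\cdot),\qquad\xi=\ker dH\cap\ker\lambda.
\]
Then $\lambda(X)=1$ and $\lambda(Z)=0$. Let $\pi$ be the projection to $\xi$ along $Z$ and $X$, and let $\omega_\xi=\omega(\pi\cdot,\pi\cdot)$. We have
\[
\omega=dH\wedge\lambda+\omega_\xi.
\]
Fix a compatible complex structure on $\xi$. For $0<\epsilon\le1$ extend it to an $\omega$-compatible structure $J_\epsilon$ by $J_\epsilon(\epsilon Z)=X$. With $s=H/\epsilon$,
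\begin{equation}\label{J}
ds\circ J_\epsilon=-\lambda,\qquad\lambda\circ J_\epsilon=ds.
\end{equation}
We measure lengths in the $J_\epsilon$-invariant metric
\[
g_\epsilon=ds^2+\lambda^2+\omega_\xi(\cdot,J_\epsilon\cdot).
\]
Its restriction to the levels of $H$ does not depend on $\epsilon$.

A {\it slab} is a set $P=H^{-1}((h,h+\epsilon))$ with $[h,h+\epsilon]\subset I$. For a $J_\epsilon$-curve $u$ put
\[
e(P)=\int_{u^{-1}(P)}u^*(ds\wedge\lambda),\qquad f(P)=\int_{u^{-1}(P)}u^*\omega_\xi.
\]
Both integrands are nonnegative. The symplectic area of $u$ in $P$ is $\epsilon\,e(P)+f(P)$, and its $g_\epsilon$-area is $e(P)+f(P)$.

\subsection{Loops in a level set}
The next lemma is the only place where slowness is used.

\begin{lemma}\label{loops}
There is a constant $c>0$ with the following property. If $0<T\le1$ and $\gamma:\R/T\Z\to H^{-1}(h)$, $h\in I$, is a smooth loop with $\lambda(\gamma')=1$, then
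\[
\int_0^T|\gamma'-X|^2\ge cT.
\]
\end{lemma}

\begin{proof}
Otherwise there are such loops $\gamma_n$ with $\int|\gamma_n'-X|^2\le T_n/n$. By the Cauchy--Schwarz inequality, $\int|\gamma_n'-X|\le T_n/\sqrt n$. Pass to a subsequence for which $T_n\to T$.

If $T>0$, the loops are bounded in $W^{1,2}$. A subsequence converges uniformly to an orbit of $X$ which closes up at time $T\le1$. This orbit is nonconstant because $I$ consists of regular values, and this contradicts slowness.

If $T=0$, the lengths of the loops tend to zero, and a subsequence converges to a point. Choose a function $k$ near this point with $dk(X)=1$. For large $n$,
\[
0=\int_{\gamma_n}dk\ge T_n-\|dk\|_\infty\frac{T_n}{\sqrt n}>0,
\]
which is absurd.
\end{proof}

\subsection{The area in a slab}

\begin{lemma}\label{slab}
For every $\eta>0$ there is a $\delta>0$ with the following property. Let $\epsilon<\delta$, let $P$ be a slab, and let $u$ be a $J_\epsilon$-curve which meets the middle level of $P$. If $f(P)<\delta$, then $e(P)\ge1-\eta$.
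\end{lemma}

\begin{proof}
{\bf 1. Monotonicity.} The flow of $\epsilon Z$ identifies each slab with $Y\times(0,1)$, where $Y$ is a fixed level of $H$. Under these identifications the pairs $(J_\epsilon,g_\epsilon)$, for all slabs and all $\epsilon$, lie in a $C^\infty$-compact family of almost Hermitian structures on $Y\times[0,1]$. The monotonicity lemma (\cite{Si}) thus provides a constant $\hbar>0$, independent of $\epsilon$, $P$ and $u$, such that
\begin{equation}\label{mono}
e(P)+f(P)\ge\hbar.
\end{equation}

{\bf 2. Level curves.} Let $\tau\in s(P)$ be a regular value of $s\circ u$, and let $\Gamma_\tau=(s\circ u)^{-1}(\tau)$. This is a closed 1-manifold, possibly empty. By (\ref{J}), $u^*\lambda$ is positive on $\Gamma_\tau$ when $\Gamma_\tau$ is oriented as the boundary of $\{s\circ u\le\tau\}$. Let $w$ be the tangent field of $\Gamma_\tau$ with $\lambda(u_*w)=1$. Then $u_*w-X=\pi u_*w$. Define
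\[
\ell(\tau)=\int_{\Gamma_\tau}u^*\lambda,\qquad D(\tau)=\int_{\Gamma_\tau}|\pi u_*w|^2\,u^*\lambda.
\]
Let $j$ be the complex structure of the domain. On the frame $(-jw,w)$, the forms $u^*(ds\wedge\lambda)$ and $u^*\omega_\xi$ take the values $1$ and $|\pi u_*w|^2$. The coarea formula gives
\begin{equation}\label{coarea}
e(P)=\int\ell(\tau)\,d\tau,\qquad f(P)\ge\int D(\tau)\,d\tau,
\end{equation}
where $\tau$ runs over the interval $s(P)$, which has length 1.

{\bf 3. One level curve is long.} If $\ell(\tau)\le1$, then Lemma \ref{loops} applies to every component of $\Gamma_\tau$, and $D(\tau)\ge c\,\ell(\tau)$. If this held for all regular values $\tau$, then (\ref{coarea}) would give
\[
e(P)+f(P)\le(1+1/c)f(P)<(1+1/c)\delta.
\]
For small $\delta$ this contradicts (\ref{mono}). So $\ell(\tau_0)>1$ for some regular value $\tau_0$.

{\bf 4. The function $\ell$ is nearly constant.} The form $d\lambda$ is bounded with respect to $g_\epsilon$, uniformly in $\epsilon$. Its value on the orthonormal pair $(\epsilon Z,X)$ is $O(\epsilon)$. Decompose $d\lambda$ according to the splitting $\langle\epsilon Z,X\rangle\oplus\xi$. By Stokes' theorem and the Cauchy--Schwarz inequality, for every regular value $\tau$,
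\[
|\ell(\tau)-\ell(\tau_0)|\le\int_{u^{-1}(P)}|u^*d\lambda|\le C\left(\epsilon\,e(P)+\sqrt{e(P)f(P)}+f(P)\right).
\]
The constant $C$ does not depend on $\epsilon$, $P$ or $u$.

We may assume that $e(P)\le1$. Then $\ell(\tau)\ge1-C(2\delta+\sqrt\delta)$ for almost every $\tau$. For small $\delta$, (\ref{coarea}) gives $e(P)\ge1-\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{period}]
Let $0<\eta<1$. The critical values of each $H_i$ form a compact set of measure zero. So we can choose finitely many disjoint compact intervals $I_{ij}\subset(\min H_i,\max H_i)$ of regular values, whose total length $R=\sum_{i,j}|I_{ij}|$ satisfies
\[
R\ge\sum_i\osc H_i-\eta.
\]
Let $r$ be the total number of intervals.

The compact sets $H_i^{-1}(I_{ij})$ are pairwise disjoint. Construct $J_\epsilon$ near each of them as above, and extend it to a compatible almost complex structure on $M$. Let $u$ be the $J_\epsilon$-curve given by the hypothesis. It is connected and contains a maximum point and a minimum point of each $H_i$, so it meets every level of every $H_i$.

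Choose $\delta$ so that Lemma \ref{slab} holds for all $r$ intervals, and let $\epsilon<\delta$. The sets $H_i^{-1}(I_{ij})$ contain at least $R/\epsilon-r$ pairwise disjoint slabs. The area of $u$ is at most $E$, so at most $E/\delta$ of these slabs have $f(P)\ge\delta$. In each of the others, $u$ has area at least $\epsilon(1-\eta)$. Therefore
\[
E\ge(1-\eta)\left(R-\epsilon r-\epsilon E/\delta\right).
\]
Let $\epsilon\to0$, and then let $\eta\to0$.
\end{proof}

\end{document}
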